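\documentclass{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{cor}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\numberwithin{equation}{section}

\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\link}{lk}
\newcommand{\KK}{\Bbbk}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\ff}{\mathfrak{f}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fM}{\mathfrak{M}}
\newcommand{\eps}{\varepsilon}

\title[Cotangent cohomology and complete intersections]{Detecting Complete Intersections with a Single Higher Cotangent Module}
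\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the degrees in which the vanishing of a single cotangent module forces a monomial ring $S$ of characteristic zero to be a complete intersection. For the cotangent cohomology $T^i(S)$ they are exactly $i=5$, $i=7$ and $i\geq 9$. For the cotangent homology $T_i(S)$ they are exactly $i=5$, $i=9$ and $i\geq 12$. For Cohen-Macaulay monomial rings and for Stanley-Reisner rings of pure complexes, any one $T^i$ with $i\geq 5$ suffices, so the vanishing results of Ilten, Meazzini, and Petracci for $T^3$ and $T^4$ have no analogue in higher degree. The homological statement extends to every local algebra whose equations have a minimal two-term or determinantal relation. For these rings it gives a form of Herzog's conjecture with an absolute bound. As an application, we obtain a non-vanishing theorem of Green-Lazarsfeld type for cones over projective varieties.
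\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
\subsection{Background}
Let $S$ be an algebra essentially of finite type over a field $\KK$ of characteristic zero. We write $T^i(S)$ and $T_i(S)$ for its cotangent (Andr\'e-Quillen) cohomology and homology over $\KK$, with coefficients in $S$. For a complete intersection, both vanish when $i\geq 2$. This paper is about the converse.

With coefficients in the residue field, the converse holds in the strongest form. By Halperin's theorem \cite{Ha}, vanishing in any one degree $i\geq 2$ forces a local ring to be a complete intersection; see \cite{Av3,BI} for relative versions. Deformation theory requires coefficients in $S$, and here the situation is more delicate. Herzog \cite{He} conjectured that $T_i(S)=0$ for \emph{all} large $i$ only if $S$ is a complete intersection. He proved this when all finitely generated $S$-modules have rational Poincar\'e series, by an argument that does not single out any degree. Ulrich \cite{Ul} studied rings in the linkage class of a complete intersection, and $T_4$ is known to detect complete intersections among perfect almost complete intersections. We refer to \cite{Fi} for an account of these results. On the other hand, no single $T^i$ detects complete intersections among all rings, since the cotangent cohomology of Pl\"ucker algebras vanishes in a range that grows with the dimension \cite{CI}.

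For the Stanley-Reisner ring $S_\cK$ of a simplicial complex $\cK$, Altmann and Christophersen \cite{AC} described $T^1$ and $T^2$. Ilten, Meazzini, and Petracci \cite{IMP} described $T^3$ and $T^4$ for flag complexes, with a view towards vanishing theorems. They found that $T^3$ vanishes for every dual associahedron, classified the two-spheres with $T^3=0$, and determined which of these have $T^4=0$. This leaves open which of the modules $T^i$ with $i\geq 5$ can vanish. We answer this for arbitrary monomial ideals, along with the corresponding question for homology.

\subsection{Results for monomial rings}
A \emph{monomial ring} is a quotient of a polynomial ring over $\KK$ by a proper monomial ideal, not necessarily square-free. A special role is played by
\[
B=\KK[x,y,z]/(xy,xz),
\]
the coordinate ring of a plane and a transversal line. It is the Stanley-Reisner ring of the disjoint union of a point and an edge, and it is not a complete intersection.

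\begin{theorem}[See \S\ref{sec:cohproof} and \S\ref{sec:homproof}]\label{thm:main}
Let $i\geq 2$ and let $S$ be a monomial ring.
\begin{enumerate}
\item Suppose $i\notin\{2,3,4,6,8\}$. Then $T^i(S)=0$ if and only if $S$ is a complete intersection.
\item Suppose $i\notin\{2,3,4,6,7,8,10,11\}$. Then $T_i(S)=0$ if and only if $S$ is a complete intersection.
\end{enumerate}
Both lists are optimal: $T^i(B)=0$ for every $i$ in the first list, and $T_i(B)=0$ for every $i$ in the second.
\end{theorem}

The sporadic degrees $6$ and $8$ occur only because $B$ is not equidimensional.

\begin{theorem}[See \S\ref{sec:cohproof}]\label{thm:pure}
Let $S$ be a Cohen-Macaulay monomial ring, or the Stanley-Reisner ring of a pure simplicial complex. If $T^i(S)=0$ for a single $i\geq 5$, then $S$ is a complete intersection.
\end{theorem}

This is again optimal, since $T^2$, $T^3$ and $T^4$ vanish for the pentagon \cite[\S1.4]{IMP}.

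\subsection{Results for general rings}
Our main tools do not require a monomial ideal, or even a grading. By a \emph{local algebra} we mean a ring $S=R/I$, where $(R,\fn)$ is a regular local ring essentially of finite type over $\KK$ with residue field $\KK$, and $I\subseteq\fn^2$. We write $\fm$ for the maximal ideal of $S$.

\begin{theorem}[See \S\ref{sec:disconnected}]\label{thm:decomposable}
Let $S$ be a local algebra of embedding dimension $n$ such that $\fm$ is a direct sum of two non-zero ideals. If $n\geq 3$, then $T^i(S)\neq 0$ for $i=5,7$ and all $i\geq 9$. If $n\geq 4$, then $T^i(S)\neq 0$ for all $i\geq 5$.
\end{theorem}

For homology, the hypothesis involves only two or three of the equations of $S$.

\begin{definition}
Let $f_1,\ldots,f_m$ be minimal generators of $I$, and let $H_1$ be their first Koszul homology, that is, the module of relations modulo Koszul relations.
\begin{enumerate}
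\item A \emph{two-term relation} is a relation $r_1f_1+r_2f_2=0$ whose class in $H_1/\fn H_1$ is non-zero.
\item Suppose that $f_1,f_2,f_3$ are the signed maximal minors of a $2\times 3$ matrix with entries in $\fn$. The rows of this matrix are \emph{determinantal relations} if their classes in $H_1/\fn H_1$ are linearly independent.
\end{enumerate}
We say that $S$ has such relations if some minimal generating set of $I$ does.
\end{definition}

Let $G$ be the ring defined by the maximal minors of a generic $2\times 3$ matrix, and let $\mu$ denote the minimal number of generators of a module.

\begin{theorem}[See \S\ref{sec:homproof}]\label{thm:short}
Let $S$ be a local algebra and let $i\geq 3$.
\begin{enumerate}
\item If $S$ has a two-term relation, then $\mu(T_i(S))\geq\dim_\KK T_i(B)$. In particular, $T_i(S)\neq 0$ for $i=5,9$ and all $i\geq 12$.
\item If $S$ has determinantal relations, then $\mu(T_i(S))\geq\dim_\KK T_i(G)$. In particular, $T_i(S)\neq0$ for $i=4,8$ and all $i\geq 11$.
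\end{enumerate}
Both lower bounds grow exponentially with $i$.
\end{theorem}

For these rings, Herzog's conjecture thus holds with ``all large $i$'' replaced by ``one $i\geq 12$''. The bound is independent of the dimension, the number of variables, and the remaining equations. We make no claim about the homology of rings without such relations, and we do not classify the monomial rings with $T^6=0$ or $T^8=0$.

\subsection{Applications}
The following consequences are proved in \S\ref{sec:applications}.

\begin{cor}\label{cor:support}
Let $S$ be a monomial ring. In the degrees of Theorem~\ref{thm:main}, the support of $T^i(S)$, respectively $T_i(S)$, is exactly the locus where $S$ is not locally a complete intersection.
\end{cor}

One way to prove vanishing of cotangent cohomology is to degenerate to a Stanley-Reisner ring and use semicontinuity, as in \cite[\S9.5]{IMP}. Our results mark the limit of this method.

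\begin{cor}\label{cor:degeneration}
Let $J$ be a homogeneous prime ideal that is not a complete intersection. If $I_\cK$ is a square-free initial ideal of $J$, then $T^i(S_\cK)\neq 0$ for all $i\geq 5$.
\end{cor}

Green and Lazarsfeld \cite{GL} showed that a decomposition of the hyperplane bundle produces Koszul cohomology. It also produces cotangent homology.

\begin{cor}\label{cor:GL}
Let $\KK$ be algebraically closed, and let $X\subseteq\PP^r$ be an integral variety embedded by a complete linear system, with homogeneous coordinate ring $S$. Suppose that $\mathcal O_X(1)\cong \mathcal L_1\otimes \mathcal L_2$ for line bundles with $h^0(\mathcal L_1)\geq 2$ and $h^0(\mathcal L_2)\geq 3$. Then $T_i(S)\neq0$ for all $i\geq 11$. If moreover $X$ is smooth and $S$ is Gorenstein, then $T^i(S)\neq 0$ for all $i\geq\dim S+11$.
\end{cor}

For instance, the cone over any smooth canonical curve of genus at least six has $T^i\neq0$ for all $i\geq 13$.

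\subsection{Method}
We work with the minimal Koszul-Tate resolution and its homotopy Lie algebra $\fg$, see \S\ref{sec:lie}. Each face of a flag complex gives an exterior algebra acting on $\fg$. In the cases we need, this action is free apart from a small summand. Cotangent cohomology can then be computed from centralizers in $\fg$. In \S\ref{sec:B} we carry this out for $B$, which produces the exceptional degrees.

For cohomology, polarization and localization reduce us to complexes all of whose vertex links are complete intersections. These were classified by Terai and Yoshida \cite{TY}, and we treat them in \S\ref{sec:cohomology}.

For homology, we use the de Rham differential to attach a bilinear form on $\fg$ to each class in $T_i$, see \S\ref{sec:homology}. Such forms pull back injectively along surjections of Lie algebras. This lets us transport classes from $B$ and $G$ to other rings. For Koszul algebras, the construction is the classical relation between $H^1(\fg,\fg^*)$ and invariant forms. The computation for $G$ is related to that of Altmann and Stevens \cite{AS} for cones over rational normal curves.

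\subsection*{Notation and conventions}
The field $\KK$ has characteristic zero, and dimensions of vector spaces are taken over $\KK$. We write $T^i(S,M)$ and $T_i(S,M)$ for cotangent (co)homology over $\KK$ with coefficients in an $S$-module $M$. Internal gradings of $S$ are called weights. Statements about local algebras are applied to graded algebras by localizing at the origin. Lie algebras are graded and obey the Koszul sign rule. We call $\cK$ a complete intersection if $S_\cK$ is one.

\section{Homotopy Lie algebras}\label{sec:lie}
\subsection{Minimal Koszul-Tate resolutions}\label{sec:minimal}
We recall some standard facts, see \cite{Av1} and \cite[\S7.2, \S10]{Av2}. A local algebra $S=R/I$ has a Koszul-Tate resolution $P=R[X_1,X_2,\ldots]$ that is \emph{minimal}. This means that $\partial P\subseteq\fM^2$, where $\fM$ is the kernel of $P\to\KK$. Each $X_i$ is a finite set of variables of homological degree $i$. One may choose $X_1$ to correspond to any minimal generating set of $I$, and $X_2$ to any minimal generating set of $H_1$. Let $X_0=\{x_v\}$ be a regular system of parameters of $R$. Then $V_i=(\fM/\fM^2)_i$ has basis $X_i$.

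The \emph{homotopy Lie algebra} $\fg=\fg(S)$ has components
\[
\fg_{i+1}=V_i^*=T^i(S,\KK),
\]
and its bracket is dual to the quadratic part of $\partial$. A local homomorphism $S\to S'$ lifts to the resolutions, and the linear part of a lift induces a homomorphism $\fg(S')\to\fg(S)$. We set $\eps_j=\dim\fg_j$, and let $\{u_v\}$ be the basis of $\fg_1$ dual to $\{x_v\}$.

The cotangent complex $L=\Omega^1_{P/\KK}\otimes_PS$ has terms $L_i=S\otimes\fg_{i+1}^*$. Thus $T^i(S,M)$ is the cohomology at $M\otimes\fg_{i+1}$ of a complex $M\otimes\fg$. Up to sign, and modulo terms with coefficients in $\fn^2$, its differential is
\begin{equation}\label{eqn:linear}
\sum_v x_v\otimes\ad u_v.
\end{equation}

\subsection{Koszul case}\label{sec:koszul}
Suppose that $S$ is a standard graded Koszul algebra, and take $R$ to be a polynomial ring. The variables in $X_i$ have weight $i+1$, see \cite[\S5.2]{IMP}. Hence $\partial$ is purely quadratic, $P$ is the Chevalley-Eilenberg algebra of $\fg$, and \eqref{eqn:linear} is the whole differential. The Lie algebra $\fg$ is generated by $\fg_1$, with the quadratic relations dual to those of $S$. In particular, for $i\geq1$ the module $T_i(S)$ vanishes in weights less than $i+2$.

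The Hilbert series of $S$ equals $\prod_j(1-t^j)^{(-1)^j\eps_j}$. If we write it in the form $\prod_k(1+\lambda_kt)/(1-t)^e$, then M\"obius inversion gives
\begin{equation}\label{eqn:deviations}
\eps_j=\frac1j\sum_{d\mid j}(-1)^{j+d}\,\textup{M\"ob}(j/d)\sum_k\lambda_k^d\qquad(j\geq2).
\end{equation}

Finally, $P\otimes_R\KK$ is the Chevalley-Eilenberg algebra of $\fg_{\geq2}$, so
\[
H^r(\fg_{\geq2},\KK)=\bigoplus_i\Tor_i^R(S,\KK)_{i+r}.
\]
If $I$ has a $2$-linear resolution, it follows that $\fg_{\geq2}$ is a free Lie algebra with $\dim\Tor^R_i(S,\KK)$ generators of degree $i+1$ for each $i\geq1$. This applies to $B$ and $G$.

\subsection{Flag complexes}
Let $\cK$ be a flag complex. Then $S=S_\cK$ is Koszul, and $\fg$ has odd generators $u_v$ indexed by the vertices. The relations are $[u_v,u_w]=0$ for $v=w$ and for every edge $\{v,w\}$. The Lie algebra $\fg$ is multigraded. Its part in weights supported on a set of vertices is the Lie algebra of the induced subcomplex.

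For a face $\sigma$, let $\KK[\sigma]=\KK[x_v\mid v\in\sigma]$, viewed as a quotient of $S$. The exterior algebra $\Lambda_\sigma$ on the $u_v$ with $v\in\sigma$ acts on $\fg$ by the adjoint action. Set
\[
\fg^\sigma=\{\xi\in\fg\mid [u_v,\xi]=0\textrm{ for all }v\in\sigma\}.
\]
We decompose $\fg=\bigoplus_r\fg^{(r)}$ according to the degree $r$ in the generators outside $\sigma$. Then $\fg^{(0)}$ is spanned by the $u_v$ with $v\in\sigma$, and
\begin{equation}\label{eqn:g1}
\fg^{(1)}=\bigoplus_{p\notin\sigma}\Lambda_{\sigma(p)}\cdot u_p,\qquad \sigma(p)=\{v\in\sigma\mid\{v,p\}\notin\cK\}.
\end{equation}
The summand for $p$ is free over $\Lambda_{\sigma(p)}$, as one sees by expanding brackets in the enveloping algebra. The ideal $\fg^{(\geq1)}$ is generated as a Lie algebra by $\fg^{(1)}$, so every $\fg^{(r)}$ is finite dimensional.

\begin{lemma}\label{lemma:free}
Let $\cK$ be a disjoint union of simplices, a path, or a polygon with at least four vertices. Let $\sigma$ be a maximal face. Then $\fg^{(r)}$ is a free $\Lambda_\sigma$-module for every $r\geq2$.
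\end{lemma}
\begin{proof}
We may assume that $\KK$ is algebraically closed. A finite dimensional graded module over an exterior algebra is free if multiplication by every non-zero linear form is exact on it \cite[\S3]{AAH}. So let $0\neq\lambda\in\KK^\sigma$, viewed as a point of $\Spec S$ with residue field $\KK_\lambda$. By \eqref{eqn:linear}, the cohomology of $\ad(\sum\lambda_vu_v)$ on $\fg$ is $T^\bullet(S,\KK_\lambda)$. This identification respects the grading by $r$, since scaling the variables outside $\sigma$ fixes $\lambda$.

Near $\lambda$, the scheme $\Spec S$ is either $\mathbb A^\sigma$ or a hypersurface $x_wx_p=0$ in $\mathbb A^{\sigma\cup\{p\}}$, with $w\in\sigma$ and $p\notin\sigma$. All coordinates and equations here have degree $r\leq1$. Hence $T^\bullet(S,\KK_\lambda)$ has no component with $r\geq2$.
\end{proof}

\begin{cor}\label{cor:faces}
In the situation of Lemma~\ref{lemma:free}, let $\emptyset\neq\tau\subseteq\sigma$ and $j\geq\#\sigma+2$. Then the map $T^{j-1}(S,\KK[\tau])\to T^{j-1}(S,\KK)=\fg_j$ is injective, with image
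\[
\fg_j^\tau=\Big(\prod_{v\in\tau}\ad u_v\Big)\,\fg_{j-\#\tau}.
\]
In particular, $\dim\fg^\tau_j\leq\eps_{j-\#\tau}$, and every weight of $\fg_j^\tau$ has support containing $\tau$.
\end{cor}
\begin{proof}
The summand $\fg^{(\leq1)}$ lies in degrees at most $\#\sigma+1$, and $\fg^{(\geq2)}$ is free over $\Lambda_\tau$. The complex $\KK[\tau]\otimes\Lambda_\tau$ with differential \eqref{eqn:linear} is a Koszul complex. Its cohomology is spanned by $1\otimes\prod_{v\in\tau}u_v$.
\end{proof}

\section{The plane and the line}\label{sec:B}
\subsection{Exact formulas}
Let $\fb=\fg(B)$, with generators $a,b,c$ dual to $x,y,z$. By \S\ref{sec:koszul}, the Lie algebra $\fb_{\geq2}$ is free on
\[
p=[a,b],\qquad q=[a,c],\qquad r=[b,q],
\]
of degrees $2,2,3$. In particular, its center is zero.

For both maximal faces, the module \eqref{eqn:g1} is free over $\Lambda_\sigma$. By Lemma~\ref{lemma:free}, $\fb$ is therefore the sum of $\KK a$ and a free $\Lambda(a)$-module. It is also the sum of $\KK b\oplus\KK c$ and a free $\Lambda(b,c)$-module. Let $\alpha_j=\dim\fb_j^a$, and let $\gamma_j$ be the number of generators of degree $j$ of the latter free module. Then $\alpha_2=2$, $\gamma_0=0$, $\gamma_1=1$, and for $j\geq2$,
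\begin{equation}\label{eqn:recursion}
\eps_j=\alpha_j+\alpha_{j+1}=\gamma_j+2\gamma_{j-1}+\gamma_{j-2},\qquad\dim\fb_j^{bc}=\gamma_{j-2}.
\end{equation}

\begin{proposition}\label{prop:B}
We have
\[
\dim T^j(B)=\eps_j-\alpha_j-\gamma_{j-2}\quad(j\geq2),\qquad \dim T_{j-2}(B)=\alpha_j-\gamma_j\quad(j\geq3).
\]
More precisely, $T^j(B)\cong\fb_j/(\fb_j^a\oplus\fb_j^{bc})$, and $T_{j-2}(B)$ is concentrated in total weight $j$. The formulas hold in each multigraded weight separately.
\end{proposition}
\begin{proof}
We use the long exact sequences coming from
\[
0\to B\to\KK[x]\oplus\KK[y,z]\to\KK\to0.
\]
Since the non-free summands lie in degree one, the argument for Corollary~\ref{cor:faces} applies to all $j\geq2$. We obtain an exact sequence
\[
\fb_j^a\oplus\fb_j^{bc}\to\fb_j\to T^j(B)\to\fb_{j+1}^a\oplus\fb_{j+1}^{bc}\to\fb_{j+1}.
\]
The outer maps are injective, because an element commuting with $a$, $b$ and $c$ is central. This proves the claims for cohomology.

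The dual of a free module over an exterior algebra is free. So for $j\geq2$, the same argument identifies $T_{j-1}(B,\KK[x])$ and $T_{j-1}(B,\KK[y,z])$ with the annihilators in $\fb_j^*$ of $[a,\fb]$ and of $[b,\fb]+[c,\fb]$. These have dimensions $\eps_j-\alpha_j$ and $\gamma_j$. They intersect trivially, since $\fb$ is generated in degree one. Hence for $j\geq3$, the module $T_{j-2}(B)$ is the quotient of $\fb_j^*$ by their direct sum.
\end{proof}

The Hilbert series of $B$ is $(1+t-t^2)/(1-t)^2$, so the power sums in \eqref{eqn:deviations} are the Lucas numbers $1,3,4,7,11,\ldots$. Together with \eqref{eqn:recursion}, this gives Table~\ref{table:B}.

\begin{table}[ht]
\[
\begin{array}{c|cccccccccccc}
j&2&3&4&5&6&7&8&9&10&11&12&13\\\hline
\eps_j&2&1&1&2&3&4&5&8&13&18&25&40\\
\alpha_j&2&0&1&0&2&1&3&2&6&7&11&14\\
\gamma_j&0&0&1&0&2&0&3&2&6&4&11&14\\\hline
\dim T^j(B)&0&0&0&2&0&3&0&6&4&9&8&22\\
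\dim T_{j-2}(B)&&0&0&0&0&1&0&0&0&3&0&0
\end{array}
\]
\caption{Cotangent (co)homology of $B$}\label{table:B}
\end{table}

\subsection{Large degrees}
Let $\ell_m$ be the dimension of the length $m$ part of the free Lie algebra on two even generators. The values for $m=1,\ldots,9$ are $2,1,2,3,6,9,18,30,56$.

\begin{lemma}\label{lemma:witt}
The following numbers are positive in the given ranges, and grow exponentially with $m$:
\begin{enumerate}
\item $2^m-\ell_{m+2}-\ell_m$ and $2^{m-1}-2\ell_m$ for $m\geq4$;
\item $2\ell_m-\ell_{m+1}$ for $m\geq7$;
\item $\ell_{m+2}-3\ell_m$ for $m\geq6$.
\end{enumerate}
\end{lemma}
\begin{proof}
Witt's formula $2^m=\sum_{d\mid m}d\ell_d$ gives $2^m-2^{m/2+1}<m\ell_m<2^m$ for $m\geq2$. The first claim follows from the upper bound. For the others, we obtain
\begin{align*}
2\ell_m-\ell_{m+1}&>\frac{2^{m+1}}{m}\Big(\frac1{m+1}-2^{1-m/2}\Big),\\
\ell_{m+2}-3\ell_m&>\frac{2^m}{m(m+2)}\big(m(1-2^{2-m/2})-6\big).
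\end{align*}
The right hand sides are non-negative for $m\geq9$ and $m\geq8$, respectively. The remaining cases follow from the listed values.
\end{proof}

\begin{proposition}\label{prop:zeros}
Let $i\geq2$. Then $T^i(B)=0$ exactly for $i\in\{2,3,4,6,8\}$, and $T_i(B)=0$ exactly for $i\in\{2,3,4,6,7,8,10,11\}$. Both sequences of dimensions grow exponentially. Moreover, $\gamma_j>0$ for $j\geq8$.
\end{proposition}
\begin{proof}
Let $\fb_{m,s}$ be spanned by the brackets of $m$ letters from $p,q,r$, of which $s$ are equal to $r$. This is the part of $\fb_{2m+s}$ of weight $m$ in $a$. We refine $\eps$, $\alpha$ and $\gamma$ accordingly, and assume $m\geq2$. Then $\eps_{m,0}=\ell_m$. Also $\eps_{m,1}=2^{m-1}$, since the part of a free Lie algebra that is linear in one generator is a free module of rank one over the tensor algebra on the others.

The operator $\ad a$ changes $(m,s)$ by $(1,-1)$, while $\ad b$ and $\ad c$ change it by $(0,1)$. The refined form of \eqref{eqn:recursion} thus gives
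\begin{align*}
\alpha_{m,0}&=\ell_m,&\alpha_{m,1}&=2^{m-1}-\ell_{m+1},&\alpha_{m,2}&=\eps_{m,2}-2^m+\ell_{m+2},\\
\gamma_{m,0}&=\ell_m,&\gamma_{m,1}&=2^{m-1}-2\ell_m,&\gamma_{m,2}&=\eps_{m,2}-2^m+3\ell_m.
\end{align*}
Applying Proposition~\ref{prop:B} in the weights with $s=1$ and $s=2$, we find
\begin{align*}
\dim T^{2m+1}(B)&\geq\ell_{m+1},&\dim T^{2m+2}(B)&\geq2^m-\ell_{m+2}-\ell_m,\\
\dim T_{2m-1}(B)&\geq2\ell_m-\ell_{m+1},&\dim T_{2m}(B)&\geq\ell_{m+2}-3\ell_m.
\end{align*}
By Lemma~\ref{lemma:witt}, we have $T^i(B)\neq0$ for $i\geq9$ and $T_i(B)\neq0$ for $i\geq12$, with exponential growth. Table~\ref{table:B} covers the other degrees. The last claim follows from the values of $\gamma_{m,0}$ and $\gamma_{m,1}$ for $m\geq4$.
\end{proof}

\section{Non-vanishing of cotangent cohomology}\label{sec:cohomology}
\subsection{Disconnected complexes}\label{sec:disconnected}
We begin with the general statement on decomposable maximal ideals.

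\begin{proof}[Proof of Theorem \ref{thm:decomposable}]
Write $\fm=\fm_1\oplus\fm_2$, and set $S_1=S/\fm_2$ and $S_2=S/\fm_1$. Choose the parameters $x_v$, indexed by $W_1\sqcup W_2$, so that those in $W_k$ minimally generate $\fm_k$. From $0\to S\to S_1\oplus S_2\to\KK\to0$ we obtain an exact sequence
\[
T^{j-1}(S,S_1)\oplus T^{j-1}(S,S_2)\to\fg_j\xrightarrow{\ \delta\ }T^j(S).
\]
Consider a cocycle in $S_k\otimes\fg_j$ with constant term $\xi\in\fg_j$. By \eqref{eqn:linear}, the cocycle condition modulo the square of the maximal ideal of $S_k$ reads $\sum_{v\in W_k}x_v\otimes[u_v,\xi]=0$. So $\xi$ commutes with $u_v$ for every $v\in W_k$.

Choose non-empty subsets $\sigma\subseteq W_1$ and $\tau\subseteq W_2$. Let $A$ be the Stanley-Reisner ring of the disjoint union of the simplices on $\sigma$ and $\tau$, and let $\ff=\fg(A)$. Since $\fm_1\fm_2=0$, there is a homomorphism $A\to S$ sending $x_v$ to $x_v$. The induced map $\fg\to\ff$ sends $u_v$ to $u_v$ for $v\in\sigma\cup\tau$, so it is surjective. By the previous paragraph, it maps $\ker\delta$ into $\ff_j^\sigma+\ff_j^\tau$. Therefore
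\begin{equation}\label{eqn:quotient}
\dim T^j(S)\geq\dim\ff_j/(\ff_j^\sigma+\ff_j^\tau).
\end{equation}

If $n\geq3$, we may take $\sigma$ and $\tau$ of sizes $1$ and $2$, in some order. The right hand side is then $\dim T^j(B)$, and Proposition~\ref{prop:zeros} gives the first claim.

If $n\geq4$, it remains to treat $j=6,8$. We may now take the sizes to be $1,3$ or $2,2$. By Corollary~\ref{cor:faces}, the right hand side of \eqref{eqn:quotient} is at least $\eps_j-\eps_{j-\#\sigma}-\eps_{j-\#\tau}$, where the $\eps_j$ are those of $A$.

For sizes $1,3$, the Hilbert series of $A$ is $(1+t-2t^2+t^3)/(1-t)^3$. Then \eqref{eqn:deviations} gives $\eps_3,\ldots,\eps_8=3,4,9,17,30,54$, and the lower bounds are $5$ and $15$. For sizes $2,2$, the Hilbert series is $(1+2t-t^2)/(1-t)^2$. Here $\eps_4,\eps_6,\eps_8=7,34,140$, and the lower bounds are $20$ and $72$.
\end{proof}

\begin{cor}\label{cor:disconnected}
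Let $\cK$ be a disconnected complex with at least three vertices, other than the disjoint union of a point and an edge. Then $T^j(S_\cK)\neq0$ for all $j\geq5$.
\end{cor}
\begin{proof}
By Theorem~\ref{thm:decomposable}, we only need to consider three isolated points and $j=6,8$. Corollary~\ref{cor:faces} and the exact sequence $0\to S_\cK\to\bigoplus_{v=1}^3\KK[x_v]\to\KK^2\to0$ give $\dim T^j(S_\cK)\geq2\eps_j-3\eps_{j-1}$. The Hilbert series has numerator $1+2t$, so
\begin{equation}\label{eqn:two}
\eps_2,\ldots,\eps_8=3,2,3,6,11,18,30.
\end{equation}
The lower bounds are $4$ and $6$.
\end{proof}

\subsection{Paths and polygons}
We first record a standard reduction.

\begin{lemma}\label{lemma:nakayama}
Let $S$ be a standard graded algebra, let $f$ be a linear form that is a non-zerodivisor, and let $i\geq2$. If $T^i(S/f)=0$, then $T^i(S)=0$.
\end{lemma}
\begin{proof}
The Jacobi-Zariski sequence gives $T^i(S,S/f)\cong T^i(S/f)$. The long exact sequence in the coefficients embeds $T^i(S)/fT^i(S)$ into $T^i(S,S/f)$. Now apply Nakayama's lemma.
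\end{proof}

The next lemma uses a degeneration due to Christophersen and Ilten, cf.~\cite[\S9]{IMP}.

\begin{lemma}\label{lemma:subdivide}
Let $\cK$ be a one-dimensional complex, let $\cK'$ be obtained by subdividing an edge, and let $i\geq2$. If $T^i(S_\cK)\neq0$, then $T^i(S_{\cK'})\neq0$.
\end{lemma}
\begin{proof}
Let $w$ be the new vertex on the edge $\{u,v\}$. Let $\widetilde S\subseteq S_\cK[t^{\pm1}]$ be the $\KK[t]$-algebra generated by $S_\cK$ and $x_w=x_ux_v/t$. It is standard graded, and the monomials supported on faces of $\cK'$ form a $\KK[t]$-basis. Hence $\widetilde S/t\cong S_{\cK'}$, while $\widetilde S[t^{-1}]=S_\cK[t^{\pm1}]$. The claim follows from Lemma~\ref{lemma:nakayama}.
\end{proof}

\begin{proposition}\label{prop:graphs}
Let $\cK$ be a path with at least four vertices or a polygon with at least five vertices. Then $T^j(S_\cK)\neq0$ for all $j\geq5$.
\end{proposition}
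\begin{proof}
By Lemma~\ref{lemma:subdivide}, we may assume that $\cK$ is the path on $1,2,3,4$ or the pentagon on $1,\ldots,5$, with vertices labeled consecutively. Set $S=S_\cK$. For an edge $e$, let $\gamma^e_j$ be the number of generators of degree $j$ of the free $\Lambda_e$-module $\fg^{(\geq2)}$. For $j\geq4$ and $v\in e$, we then have
\[
\dim\fg_j^e=\gamma^e_{j-2},\qquad\dim\fg_j^v=\gamma^e_{j-1}+\gamma^e_{j-2}.
\]
In both cases, the part of $\fg$ in weights supported on $\{1,2,4\}$ is a copy of $\fb$, with $(a,b,c)=(u_4,u_1,u_2)$. By Corollary~\ref{cor:faces}, $\fg_j^\tau$ vanishes in these weights unless $\tau\subseteq\{1,2,4\}$. We keep the notation $\alpha_j,\gamma_j$ for the numbers attached to $\fb$ in \S\ref{sec:B}.

\subsubsection*{Case I: the path}
There is an exact sequence
\[
0\to S\to\bigoplus_e\KK[e]\to\KK[x_2]\oplus\KK[x_3]\to0.
\]
By Corollary~\ref{cor:faces}, the module $T^j(S)$ contains the cokernel of
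\[
\fg_j^{\{1,2\}}\oplus\fg_j^{\{2,3\}}\oplus\fg_j^{\{3,4\}}\to\fg_j^{\{2\}}\oplus\fg_j^{\{3\}}.
\]
In weights supported on $\{1,2,4\}$, this cokernel is $\fb_j^c/\fb_j^{bc}$. It has dimension $\gamma_{j-1}$, which is positive for $j\geq9$ by Proposition~\ref{prop:zeros}.

For smaller $j$ we count all weights. By symmetry,
\[
\dim T^j(S)\geq2\gamma^{\{1,2\}}_{j-1}-\gamma^{\{2,3\}}_{j-2}.
\]
The $\eps_j$ are given by \eqref{eqn:two}. By \eqref{eqn:g1}, the summand $\fg^{(\leq1)}$ has Hilbert series $4t+3t^2+t^3$ for the edge $\{1,2\}$, and $4t+2t^2$ for the edge $\{2,3\}$. Subtracting and dividing by $(1+t)^2$ gives
\[
\gamma_3^{\{1,2\}},\ldots,\gamma_7^{\{1,2\}}=1,1,3,4,7,\qquad\gamma_2^{\{2,3\}},\ldots,\gamma_6^{\{2,3\}}=1,0,2,2,5.
\]
The lower bounds for $j=5,6,7,8$ are $2,4,6,9$.

\subsubsection*{Case II: the pentagon}
Now there is an exact sequence
\[
0\to S\to\bigoplus_e\KK[e]\to\bigoplus_v\KK[x_v]\to\KK\to0.
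\]
Let $M$ be the kernel of the map to $\KK$. We obtain exact sequences
\[
T^{j-1}(S,M)\to\bigoplus_v\fg_j^v\to\fg_j,\qquad\bigoplus_e\fg_j^e\to T^{j-1}(S,M)\to T^j(S).
\]
Hence, in each weight,
\begin{equation}\label{eqn:pentagon}
\dim T^j(S)\geq\sum_v\dim\fg_j^v-\sum_e\dim\fg_j^e-\dim\fg_j.
\end{equation}
Summed over the weights supported on $\{1,2,4\}$, the right hand side is
\[
\alpha_j+2(\gamma_{j-1}+\gamma_{j-2})-\gamma_{j-2}-\dim\fb_j=\alpha_j-\gamma_j=\dim T_{j-2}(B).
\]
This is positive for $j\geq14$.

Summed over all weights, the right hand side of \eqref{eqn:pentagon} is $5\gamma^e_{j-1}-\eps_j$. The Hilbert series of $S$ is $(1+3t+t^2)/(1-t)^2$, and that of $\fg^{(\leq1)}$ is $5t+4t^2+t^3$. Table~\ref{table:pentagon} shows that the bound is positive for $5\leq j\leq13$.
\end{proof}

\begin{table}[ht]
\[
\setlength{\arraycolsep}{3.5pt}
\begin{array}{c|cccccccccccc}
j&2&3&4&5&6&7&8&9&10&11&12&13\\\hline
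\eps_j&5&5&10&24&55&120&270&640&1524&3600&8610&20880\\
\gamma^e_j&1&2&5&12&26&56&132&320&752&1776&4306&\\\hline
5\gamma^e_{j-1}-\eps_j&&&0&1&5&10&10&20&76&160&270&650
\end{array}
\]
\caption{Lower bounds for the pentagon}\label{table:pentagon}
\end{table}

\subsection{Proof of Theorem \ref{thm:main}(1) and Theorem \ref{thm:pure}}\label{sec:cohproof}
We use the following classification.

\begin{theorem}[{\cite[Theorem 1]{TY}}]\label{thm:TY}
Let $\cK$ be a connected simplicial complex in which the link of every vertex is a complete intersection. Then $\cK$ is a complete intersection, a path with at least four vertices, or a polygon with at least five vertices.
\end{theorem}

Let $S$ be a monomial ring that is not a complete intersection, and suppose $T^i(S)=0$ for some $i\geq5$. By polarization, $S$ is the quotient of a Stanley-Reisner ring $S_\cK$ by a regular sequence of linear forms. The complex $\cK$ is not a complete intersection, and it is pure if $S$ is Cohen-Macaulay. By Lemma~\ref{lemma:nakayama}, we have $T^i(S_\cK)=0$.

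Choose a face $\sigma$, possibly empty, that is maximal among those whose link is not a complete intersection. Set $\cK'=\link(\sigma,\cK)$. Inverting the variables in $\sigma$ turns $S_\cK$ into a Laurent polynomial ring over $S_{\cK'}$, so $T^i(S_{\cK'})=0$.

All vertex links of $\cK'$ are complete intersections. By Theorem~\ref{thm:TY} and Proposition~\ref{prop:graphs}, the complex $\cK'$ must be disconnected. It has at least three vertices, since it is not a complete intersection. By Corollary~\ref{cor:disconnected}, it is the disjoint union of a point and an edge.

Thus $T^i(B)=0$, which forces $i\in\{6,8\}$ by Proposition~\ref{prop:zeros}. This proves Theorem~\ref{thm:main}(1). Moreover, $\cK$ has a link that is not pure, so $\cK$ is not pure. This proves Theorem~\ref{thm:pure}.\qed

\section{Non-vanishing of cotangent homology}\label{sec:homology}
\subsection{Bilinear forms}
Let $S$ be a local algebra with minimal Koszul-Tate resolution $P$, and let $(\Omega_P^\bullet,d)$ be the de Rham algebra of $P$ over $\KK$. Since $\Omega_P^1$ is semifree over $P$, we have $T_i(S)=H_i(\Omega_P^1,\partial)$. By minimality, $\partial$ induces zero on $\Omega_P^2\otimes_P\KK$. The homological degree $i$ part of this space consists of the graded symmetric bilinear forms on $\fg$ of total degree $i+2$.

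The differentials $d$ and $\partial$ commute up to sign. Thus $\omega\mapsto d\omega\otimes1$ attaches such a form to every class in $T_i(S)$. We let $\kappa_S(\omega)$ be its restriction to $\fg_{\geq2}\times\fg_{\geq2}$. The map $\kappa_S$ is $\KK$-linear and natural for homomorphisms of minimal resolutions. For $f\in\fn$, we have $d(f\omega)\equiv df\wedge\omega$ modulo $\fM$, and $df\otimes1$ vanishes on $\fg_{\geq2}$. Hence
\begin{equation}\label{eqn:kappa}
\kappa_S(\fm T_i(S))=0.
\end{equation}

\begin{lemma}\label{lemma:injective}
Let $A$ be a Koszul algebra such that $\fg(A)_{\geq2}$ is generated in degrees $2$ and $3$. For $i\geq3$, the map $\kappa_A$ is injective on the weight $i+2$ part of $T_i(A)$.
\end{lemma}
\begin{proof}
Write $\fg=\fg(A)$. Let $\omega\in\Omega_P^1$ be a cycle of homological degree $i$ and weight $i+2$ with $\kappa_A(\omega)=0$. The weight of every variable exceeds its degree by one, so $\omega$ is a linear combination of terms $y\,dy'$, where $y,y'$ are variables. Thus $\beta=d\omega$ has constant coefficients. The complex $\Omega_P^2$ is the Chevalley-Eilenberg complex of $\fg$ with coefficients in symmetric forms, so $\partial\beta=0$ says that $\beta$ is invariant.

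By assumption, $\beta$ vanishes on $\fg_{\geq2}\times\fg_{\geq2}$. For $u\in\fg_1$ and $\xi,\eta\in\fg_{\geq2}$, invariance gives $\beta(u,[\xi,\eta])=\beta([u,\xi],\eta)=0$. Such brackets $[\xi,\eta]$ span $\fg_{i+1}$, so $\beta=0$.

The Poincar\'e lemma now gives $\omega=dh$, with $h\in P_i$ of weight $i+2$. Then $d(\partial h)=0$, so $\partial h=0$. Since $H_i(P)=0$, the element $h$ is a boundary, and so is $\omega$.
\end{proof}

\begin{proposition}\label{prop:transfer}
Let $A$ be as in Lemma~\ref{lemma:injective}, and let $S$ be a local algebra. Let $\phi\colon P_A\to P_S$ be a homomorphism of minimal Koszul-Tate resolutions that preserves the ideals $\fM$. Suppose that $\phi$ induces injections on $V_1$ and $V_2$. Then for all $i\geq3$,
\[
\mu(T_i(S))\geq\dim T_i(A)_{i+2}.
\]
\end{proposition}
\begin{proof}
The homomorphism $\fg(S)_{\geq2}\to\fg(A)_{\geq2}$ is surjective in degrees $2$ and $3$, hence surjective. Pullback of bilinear forms along it is therefore injective. By naturality and Lemma~\ref{lemma:injective}, the map $\kappa_S\circ\phi_*$ is injective on $T_i(A)_{i+2}$. By \eqref{eqn:kappa}, it factors through $T_i(S)/\fm T_i(S)$.
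\end{proof}

\subsection{The generic determinantal ring}
The ring $G=R/I$ is the homogeneous coordinate ring of $\PP^1\times\PP^2\subseteq\PP^5$.

\begin{lemma}\label{lemma:weight}
For $i\geq2$, the module $T_i(G)$ is concentrated in weight $i+2$.
\end{lemma}
\begin{proof}
Let $h_1,\ldots,h_4$ be general linear forms, and set $G_k=G/(h_1,\ldots,h_k)$. The $h_k$ form a regular sequence, each $G_k$ is Koszul, and $G_4\cong\KK[u,v]/(u,v)^2$. By Bertini's theorem, $\Spec G_k$ is smooth away from the origin, so $T_i(G_k)$ has finite length. We prove the claim for each $G_k$ by descending induction. By \S\ref{sec:koszul}, it suffices to exclude weights greater than $i+2$.

For $G_4$, the term $L_i$ vanishes in such weights. For $k<4$, the Jacobi-Zariski sequence gives $T_{i+1}(G_k,G_{k+1})\cong T_{i+1}(G_{k+1})$. Hence there is an exact sequence
\[
T_{i+1}(G_{k+1})\to T_i(G_k)(-1)\xrightarrow{h_{k+1}}T_i(G_k).
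\]
If $w$ is the top weight of $T_i(G_k)$, then $h_{k+1}$ kills that piece. By induction, $w+1=i+3$.
\end{proof}

\begin{proposition}\label{prop:G}
For $m\geq4$,
\[
\dim T_{2m-4}(G)\geq2\ell_{m-1}-\ell_m,\qquad\dim T_{2m-5}(G)\geq2(\ell_m-3\ell_{m-2}).
\]
In particular, $T_i(G)\neq0$ for $i=4,8$ and all $i\geq11$, with exponential growth.
\end{proposition}
\begin{proof}
We use bigraded Hilbert series, denoted by $[\,\cdot\,]$. The variable $s$ records the weight in the first two columns of the matrix, and $t$ the weight in the third. By the Hilbert-Burch resolution, $[G]=N/D$ with
\[
N=1-2st-s^2+2s^2t,\qquad D=(1-s)^4(1-t)^2.
\]
The free Lie algebra $\fg_{\geq2}$ has even generators of weights $st,st,s^2$ and two odd generators of weight $s^2t$. Set
\[
\chi=\sum_{i\geq1}(-1)^i[\fg_{i+1}^*],\qquad\Theta=\sum_{i\geq2}(-1)^i[T_i(G)].
\]
The complex $L_{\geq1}$ has homology $I/I^2$ in degree one and $T_i(G)$ in degree $i\geq2$. Taking Euler characteristics gives
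\begin{equation}\label{eqn:euler}
D\Theta=N\chi+Q,\qquad Q=D\cdot[I/I^2].
\end{equation}
The ideal $I^2$ is resolved by the second symmetric power of the Hilbert-Burch resolution of $I$, see \cite{ABW}. So $Q$ is a polynomial of degree at most two in $t$.

By Lemma~\ref{lemma:weight}, $T_i(G)$ is a subquotient of $R_1\otimes\fg_{i+1}^*$. It follows that all series in \eqref{eqn:euler} lie in $\ZZ[t][[s]]$. We may therefore substitute $s=wv$ and $t=v^{-1}$, and compute in $\ZZ((v))[[w]]$. In this ring,
\begin{align*}
D^{-1}&=v^2(1-v)^{-2}(1-wv)^{-4}=v^2\big(1+(2+4w)v+O(v^2)\big),\\
N&=1-2w+2w^2v+O(v^2),\\
\chi&=-\sum_{m\geq1}\ell_mw^m+\frac{2w^2v}{1-2w}+O(v^2).
\end{align*}
Every monomial $w^mv^k$ occurring in $Q/D$ has $k\geq m$. Thus $Q$ does not contribute to the coefficients of $w^mv^2$ and $w^mv^3$ in $\Theta$ when $m\geq4$. Writing $c_m=2\ell_{m-1}-\ell_m$, these two coefficients are
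\[
c_m\qquad\textrm{and}\qquad 2c_m+4c_{m-1}-2\ell_{m-2}=-2(\ell_m-3\ell_{m-2}).
\]
The monomial $w^mv^k$ has total weight $2m-k$. By Lemma~\ref{lemma:weight}, its coefficient is $(-1)^k$ times the dimension of a graded piece of $T_{2m-k-2}(G)$. This proves the inequalities. The last claim follows from $c_4=1$, $c_6=3$, and Lemma~\ref{lemma:witt}.
\end{proof}

\subsection{Proof of Theorem \ref{thm:short} and Theorem \ref{thm:main}(2)}\label{sec:homproof}
Suppose that $S$ has a two-term relation. Since $R$ is factorial, we can write $f_1=gh_1$ and $f_2=gh_2$ with $h_1,h_2$ coprime. The given relation is a multiple of $h_2f_1-h_1f_2=0$, so the latter is also non-zero in $H_1/\fn H_1$. In particular it is not a Koszul relation, so $g\in\fn$. Minimality of the generators gives $h_1,h_2\in\fn$. Sending $(x,y,z)$ to $(g,h_1,h_2)$ thus defines a map $A\to S$ with $A=B$. If instead $S$ has determinantal relations, the entries of the matrix define a map $A\to S$ with $A=G$.

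In either case, the equations of $A$ map to part of a minimal generating set of $I$, and their relations map to part of a minimal generating set of $H_1$. By \S\ref{sec:minimal}, we may choose $P_S$ so that the variables of $P_A$ in degrees one and two map to distinct variables of $P_S$. Since $P_S$ is acyclic, this extends to a homomorphism $P_A\to P_S$. It satisfies the hypotheses of Proposition~\ref{prop:transfer}, by \S\ref{sec:koszul}.

By Proposition~\ref{prop:B} and Lemma~\ref{lemma:weight}, $T_i(A)$ is concentrated in weight $i+2$. Hence $\mu(T_i(S))\geq\dim T_i(A)$ for $i\geq3$. Theorem~\ref{thm:short} now follows from Propositions~\ref{prop:zeros} and~\ref{prop:G}.

Finally, let $S$ be a monomial ring that is not a complete intersection. After discarding the variables that lie in the ideal, we may assume $I\subseteq\fn^2$. The Koszul homology $H_1$ of the minimal monomial generators is non-zero, and it is generated by relations between pairs of monomials. By Nakayama's lemma, one of these is a two-term relation. So Theorem~\ref{thm:main}(2) follows from Theorem~\ref{thm:short}(1). The optimality of both lists in Theorem~\ref{thm:main} is Proposition~\ref{prop:zeros}.\qed

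\section{Supports, degenerations, and cones}\label{sec:applications}
\subsection{Monomial rings}
\begin{proof}[Proof of Corollary \ref{cor:support}]
Let $\fp$ be a prime of $S$, and invert the variables not in $\fp$. The result is a Laurent polynomial ring over a monomial ring $S'$ in the remaining variables, and $\fp$ lies over the origin of $\Spec S'$. Thus $S_\fp$ is a complete intersection if and only if $S'$ is one. For $i\geq2$, we have $T^i(S)_\fp=T^i(S')\otimes_{S'}S_\fp$, which vanishes if and only if $T^i(S')=0$. The same holds for homology. Now apply Theorem~\ref{thm:main} to $S'$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:degeneration}]
The initial complex of a prime ideal is pure \cite{KS}. If $I_\cK$ were a complete intersection, then $J$ would be one as well. The claim follows from Theorem~\ref{thm:pure}.
\end{proof}

\subsection{Projective varieties}
\begin{proof}[Proof of Corollary \ref{cor:GL}]
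Choose linearly independent sections $s_1,s_2$ of $\mathcal L_1$ and $t_1,t_2,t_3$ of $\mathcal L_2$. The products $s_kt_l$ form a $2\times3$ matrix of linear forms whose minors vanish on $X$. Since $X$ is integral, this matrix is $1$-generic. Its ideal of minors therefore has codimension two and is minimally resolved by the Hilbert-Burch complex \cite[Theorem 6.4]{Ei}. So the three minors are linearly independent, and so are the two linear relations among them.

The ideal of $X$ contains no linear forms. Hence the minors are part of a minimal generating set, all relations have weight at least three, and all Koszul relations have weight at least four. It follows that $S$ has determinantal relations, and Theorem~\ref{thm:short}(2) gives the first claim.

Now let $X$ be smooth and $S$ Gorenstein of dimension $d$. Consider the spectral sequence $\Ext_S^p(T_q(S),S)\Rightarrow T^{p+q}(S)$. Its terms vanish for $p>d$. They also vanish for $p<d$ and $q\geq1$, because $T_q(S)$ has finite length. Hence $T^{d+q}(S)\cong\Ext^d_S(T_q(S),S)$ for $q\geq2$. This is the Matlis dual of $T_q(S)$, and the second claim follows.
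\end{proof}

The statement on canonical curves in the introduction is a special case. A curve of genus $g\geq6$ has a line bundle $\mathcal L_1$ of degree $g-2$ with $h^0(\mathcal L_1)\geq2$, and then $h^0(\omega\otimes\mathcal L_1^{-1})\geq3$ by Riemann-Roch.

\begin{thebibliography}{ABW81}

\bibitem[AAH00]{AAH} A.~Aramova, L.~L.~Avramov, and J.~Herzog, \emph{Resolutions of monomial ideals and cohomology over exterior algebras}, Trans. Amer. Math. Soc. \textbf{352} (2000), 579--594.

\bibitem[ABW81]{ABW} K.~Akin, D.~A.~Buchsbaum, and J.~Weyman, \emph{Resolutions of determinantal ideals: the submaximal minors}, Adv. Math. \textbf{39} (1981), 1--30.

\bibitem[AC04]{AC} K.~Altmann and J.~A.~Christophersen, \emph{Cotangent cohomology of Stanley-Reisner rings}, Manuscripta Math. \textbf{115} (2004), 361--378.

\bibitem[AS99]{AS} K.~Altmann and J.~Stevens, \emph{Cotangent cohomology of rational surface singularities}, Invent. Math. \textbf{138} (1999), 163--181.

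\bibitem[Avr84]{Av1} L.~L.~Avramov, \emph{Local algebra and rational homotopy}, Ast\'erisque \textbf{113--114} (1984), 15--43.

\bibitem[Avr98]{Av2} L.~L.~Avramov, \emph{Infinite free resolutions}, in: Six lectures on commutative algebra, Progr. Math. 166, Birkh\"auser, 1998, 1--118.

\bibitem[Avr99]{Av3} L.~L.~Avramov, \emph{Locally complete intersection homomorphisms and a conjecture of Quillen on the vanishing of cotangent homology}, Ann. of Math. \textbf{150} (1999), 455--487.

\bibitem[BI23]{BI} B.~Briggs and S.~B.~Iyengar, \emph{Rigidity properties of the cotangent complex}, J. Amer. Math. Soc. \textbf{36} (2023), 291--310.

\bibitem[CI16]{CI} J.~A.~Christophersen and N.~Ilten, \emph{Vanishing cotangent cohomology for Pl\"ucker algebras}, Comm. Algebra \textbf{44} (2016).

\bibitem[Eis05]{Ei} D.~Eisenbud, \emph{The geometry of syzygies}, Graduate Texts in Mathematics 229, Springer, 2005.

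\bibitem[Fic25]{Fi} A.~Ficarra, \emph{Cotangent functors and Herzog's last theorem}, arXiv:2501.13867.

\bibitem[GL84]{GL} M.~Green and R.~Lazarsfeld, \emph{The nonvanishing of certain Koszul cohomology groups}, J. Differential Geom. \textbf{19} (1984), 168--170.

\bibitem[Hal87]{Ha} S.~Halperin, \emph{The nonvanishing of the deviations of a local ring}, Comment. Math. Helv. \textbf{62} (1987), 646--653.

\bibitem[Her81]{He} J.~Herzog, \emph{Homological properties of the module of differentials}, Atas da 6a Escola de \'Algebra (Recife), 1981. Reprinted with an appendix by B.~Briggs and S.~B.~Iyengar, arXiv:2502.14159.

\bibitem[IMP26]{IMP} N.~Ilten, F.~Meazzini, and A.~Petracci, \emph{Higher cotangent cohomology for Stanley-Reisner rings}, arXiv:2606.16829.

\bibitem[KS95]{KS} M.~Kalkbrener and B.~Sturmfels, \emph{Initial complexes of prime ideals}, Adv. Math. \textbf{116} (1995), 365--376.

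\bibitem[TY09]{TY} N.~Terai and K.~Yoshida, \emph{Locally complete intersection Stanley-Reisner ideals}, Illinois J. Math. \textbf{53} (2009), 413--429; arXiv:0901.3899.

\bibitem[Ulr87]{Ul} B.~Ulrich, \emph{Vanishing of cotangent functors}, Math. Z. \textbf{196} (1987), 463--484.

\end{thebibliography}

\end{document}
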